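\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[An elementary construction of antisymmetric forms]
{An elementary construction of antisymmetric paramodular forms of weight 3}
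\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gritsenko and Wang obtained an infinite family of antisymmetric paramodular
forms of weight $3$ by restricting a reflective Borcherds product on
$\Orth(2,8)$. We give a short proof of their theorem which assumes nothing
from the theory of Borcherds products. The forms are written down on the
Siegel upper half space, and their convergence follows from a termwise
estimate of a Hecke sum.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma_t$ be the paramodular group of level $t$ and let $\Gamma_t^+$ be
its extension by the Fricke involution. The threefold
$\Gamma_t\backslash\HH_2$ parametrises $(1,t)$-polarised abelian surfaces,
and for prime $t$ its quotient $\Gamma_t^+\backslash\HH_2$ parametrises their
Kummer surfaces (see \cite{GH98}). Canonical differential forms on this
quotient come from cusp forms of weight $3$ for $\Gamma_t^+$. Such forms are
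antisymmetric, so the additive lifting of \cite{G94} does not produce them.

Gritsenko, Poor and Yuen \cite{GPY} found the first examples. Gritsenko and
Wang \cite[Theorem 2.1]{GW} then attached an antisymmetric form of weight $3$
to every non-zero theta block of type $A_6$. They use Scheithauer's lifting to
modular forms for the Weil representation \cite{Sch06} to obtain a Jacobi form
of lattice index, identify its Borcherds product with a reflective form on
$\Orth(2,8)$, and pull this product back to $\HH_2$. Sun, Wang and Williams
\cite{SWW} later obtained products of this kind from characters of holomorphic
vertex operator algebras. The coefficients of a character are non-negative, so
the absence of poles is immediate there. Both constructions rest on the
theorem of Borcherds that the infinite product continues to the whole domain.
That theorem is proved in \cite{Bo95} by means of the
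Hardy--Ramanujan--Rademacher asymptotics, and in \cite{Bo98} and \cite{Ku} by
means of the regularised theta lift.

In this paper we prove the full theorem of Gritsenko and Wang
(Theorem \ref{th:main}) without the theorem of Borcherds, and without
orthogonal groups, the Weil representation or vertex algebras. We quote only
the transformation laws of eta and theta functions and the K\"ocher principle.

The new step is the proof of Proposition \ref{prop:conv}. The logarithm of the
product is a series of Hecke sums, whose terms are indexed by integral
$2\times2$ matrices. The terms with a fixed bottom row add up to the logarithm
of an \emph{entire} function. Once finitely many short rows are set aside, the
trivial bound makes the rest converge on any given compact subset of $\HH_2$.
No analytic continuation or computation of a divisor is needed. (The
convergence theorem of Aoki, Ibukiyama and Poor \cite{AIP} does not give this
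directly. It concerns series of holomorphic Jacobi forms, whereas here
holomorphy at infinity is one of the things to be proved.)

The other ingredients are known, and we include their short proofs. The Jacobi
form of weight $0$ in \S\ref{sec:lift} is the one used in \cite{GW}, coming
from \cite{Sch06}, rewritten as a sum of eight scalar functions. Thus the
paramodular forms are also those of \cite{GW}. Writing a product as the
exponential of Hecke sums, and checking modularity on generators, is the
method of Borcherds \cite{Bo95} and Gritsenko--Nikulin \cite{GN}. The idea of
separating the few large terms of a Hecke sum and bounding the others in the
fundamental domain occurs, for the $j$-function, in the work of Asai, Kaneko
and Ninomiya \cite{AKN}.

\section{Paramodular forms and the main theorem}\label{sec:main}

We write $Z=\sm{\tau}{z}{z}{\omega}\in\HH_2$ as $(\tau,z,\omega)$. For a fixed
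integer $t\ge1$ we put
$$
e(x)=e^{2\pi ix},\qquad q=e(\tau),\qquad \zeta=e(z),\qquad p=e(t\omega).
$$
The group $\Gamma_t^+$ is generated by
$$
\Gamma_t=\begin{pmatrix}
\ZZ&t\ZZ&\ZZ&\ZZ\\ \ZZ&\ZZ&\ZZ&\frac1t\ZZ\\
\ZZ&t\ZZ&\ZZ&\ZZ\\ t\ZZ&t\ZZ&t\ZZ&\ZZ
\end{pmatrix}\cap\Sp_2(\QQ)
\quad\text{and}\quad
V_t=\frac1{\sqrt t}\begin{pmatrix}
0&t&0&0\\-1&0&0&0\\0&0&0&1\\0&0&-t&0
\end{pmatrix}.
$$
For $\Gamma=\Gamma_t$ or $\Gamma_t^+$, the space $M_k(\Gamma)$ consists of the
holomorphic functions on $\HH_2$ which are fixed by $\Gamma$ under the usual
action $|_k$. Such a function $F$ is a \emph{cusp form} if the Siegel operator
$\lim_{\omega\to i\infty}$ annihilates $F|_kM$ for every $M\in\Sp_2(\QQ)$. It
is \emph{antisymmetric} if $F(t\omega,z,\tau/t)=-F(\tau,z,\omega)$, that is,
if its Fourier series changes sign when $q$ and $p$ are exchanged. The
operator $|_kV_t$ is the substitution $(q,\zeta,p)\mapsto(p,\zeta^{-1},q)$.

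A \emph{weakly holomorphic Jacobi form} of weight $k$ and index $t$ is a
holomorphic function $\phi=\sum_{n\ge n_0}\sum_{r}f(n,r)q^n\zeta^r$ on
$\HH\times\CC$, with $n,r\in\ZZ$, such that
\begin{gather}
\phi|_{k,t}\gamma:=(c\tau+d)^{-k}\,e\Bigl(\frac{-tcz^2}{c\tau+d}\Bigr)\,
\phi\Bigl(\gamma\tau,\frac z{c\tau+d}\Bigr)=\phi,\label{eq:mod}\\
\phi(\tau,z+\lambda\tau+\mu)=q^{-t\lambda^2}\zeta^{-2t\lambda}\phi(\tau,z)
\label{eq:ell}
\end{gather}
for all $\gamma=\sm abcd\in\SL_2(\ZZ)$ and $\lambda,\mu\in\ZZ$. It is a
\emph{holomorphic} Jacobi form if $f(n,r)=0$ whenever $4nt<r^2$. The two
spaces are denoted by $J^!_{k,t}\supset J_{k,t}$ (see \cite{EZ}). Let
\begin{align*}
\eta(\tau)&=q^{1/24}\prod_{n\ge1}(1-q^n),\\
\vartheta(\tau,z)&=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})
\prod_{n\ge1}(1-q^n\zeta)(1-q^n\zeta^{-1})(1-q^n),
\end{align*}
and let $S=\sm0{-1}10$. We shall use three classical facts.

\begin{enumerate}
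\item[(A)] The function $\eta$ has weight $\frac12$ and a multiplier system
$v_\eta$ of order $24$, and $\eta(-1/\tau)=(\tau/i)^{1/2}\eta(\tau)$. The
function $\vartheta$ is a Jacobi form of weight and index $\frac12$ with
multiplier $v_\eta^3$ on $\SL_2(\ZZ)$ (see \cite{GN}). The product
$\eta(\tau)^3\eta(7\tau)^3$ has weight $3$ and character
$\bigl(\frac{-7}d\bigr)$ on $\Gamma_0(7)$ (see \cite[Theorem 1.64]{Ono}).

\item[(B)] Let $L$ be an even positive definite lattice of rank $2k$ and level
$\ell$, and let $s\in L$ with $(s,s)=2t$. Then
$\theta_{L,s}=\sum_{x\in L}q^{(x,x)/2}\zeta^{(x,s)}$ satisfies
\eqref{eq:ell}, and
$$
\theta_{L,s}|_{k,t}\gamma=\Bigl(\frac{(-1)^k\det L}d\Bigr)\theta_{L,s}
\quad(\gamma\in\Gamma_0(\ell)),\qquad
\theta_{L,s}|_{k,t}S=\frac{i^{-k}\,\theta_{L^\vee,s}}{\sqrt{\det L}}.
$$
The first formula is the Hecke--Schoeneberg law with an elliptic variable (see
\cite{Ri,Kr}). The second is Poisson summation.

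\item[(C)] (K\"ocher principle, see \cite{F}.) In the Fourier series
$\sum_Tc(T)e(\tr TZ)$ of any $F\in M_k(\Gamma_t)$, only positive semi-definite
matrices $T$ occur.
\end{enumerate}

For $\mathbf a=(a_1,\dots,a_6)\in\ZZ^6$ and $1\le i<j\le7$ we put
$k_{ij}=a_i+\dots+a_{j-1}$. The theta block of type $A_6$ (see \cite{GSZ}) and
its index are
\begin{gather}
\Theta_{\mathbf a}(\tau,z)=\eta(\tau)^{-15}\prod_{1\le i<j\le7}
\vartheta(\tau,k_{ij}z),\notag\\
N(\mathbf a)=\frac12\sum_{1\le i<j\le7}k_{ij}^2
=\sum_{i=1}^6\frac{i(7-i)}2a_i^2+\sum_{1\le i<j\le6}i(7-j)a_ia_j\in\ZZ.
\label{eq:N}
\end{gather}

\begin{theorem}[Gritsenko--Wang]\label{th:main}
For every $\mathbf a\in\ZZ^6$ we have
$\Theta_{\mathbf a}\in J_{3,N(\mathbf a)}$. If $\Theta_{\mathbf a}\ne0$, then
it is the leading Fourier--Jacobi coefficient of an antisymmetric form
$F_{\mathbf a}\in M_3(\Gamma_{N(\mathbf a)}^+)$. When $N(\mathbf a)$ is
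square-free, $F_{\mathbf a}$ is a cusp form.
\end{theorem}

\section{Jacobi forms of weight $0$ and infinite products}\label{sec:conv}

Throughout this section $\psi=\sum f(n,r)q^n\zeta^r\in J^!_{0,t}$ has
\emph{non-negative integral} coefficients. For $d\ge1$ we put
$$
P_d=\prod_{n,r\in\ZZ}(1-q^n\zeta^rp^d)^{f(nd,r)}.
$$
The sum $\sum f(nd,r)q^n\zeta^r$ is a subseries of the Fourier series of
$\psi(\tau/d,z)$, so it converges absolutely and locally uniformly. Hence
$P_d$ is holomorphic for all $(\tau,z,p)\in\HH\times\CC\times\CC$. Its Taylor
series in $p$ lies in $1+p^d\cO[[p]]$, where $\cO$ is the ring of holomorphic
functions on $\HH\times\CC$. We can therefore form the formal power series
$$
G=\prod_{d\ge1}P_d\in\cO[[p]].
$$

A real matrix $M=\sm abcd$ of determinant $m>0$ acts on the triples
$Z=(\tau,z,\omega)\in\HH\times\CC\times\CC$ by
$$
MZ=\Bigl(\frac{a\tau+b}{c\tau+d},\ \frac{mz}{c\tau+d},\
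m\omega-\frac{mcz^2}{c\tau+d}\Bigr).
$$
This is a group action. For $m=1$ it is the action of the symplectic matrix
$\iota_1(M)$ which is $M$ on the first and third coordinates and the identity
on the other two; the automorphy factor of $\iota_1(M)$ is $c\tau+d$. Put
$v=\im\tau$, $y=\im z$ and
$$
\delta(Z)=\im\omega-y^2/v=\det(\im Z)/v,
$$
so that $\HH_2=\{\delta>0\}$. We have $\delta(MZ)=m\,\delta(Z)$. This is clear
for scalar $M$, and for $m=1$ both $\det(\im Z)$ and $v$ are multiplied by
$|c\tau+d|^{-2}$.

\begin{proposition}\label{prop:conv}
The power series $G$ converges locally uniformly on $\HH_2$, and
$G(\gamma Z)=G(Z)$ for all $\gamma\in\SL_2(\ZZ)$.
\end{proposition}

\begin{proof}
By \eqref{eq:mod}, the function $\Psi(Z)=\psi(\tau,z)\,p$ is invariant under
$\SL_2(\ZZ)$.

\smallskip
\emph{Step 1: a bound for $\Psi$.} There is a constant $C>0$ such that
\begin{equation}\label{eq:bound}
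|\Psi(Z)|\le\exp\bigl(Cv-2\pi t\delta(Z)\bigr)\qquad\text{if } v\ge\tfrac12.
\end{equation}
Indeed, $|\Psi|e^{2\pi t\delta}=|\psi|e^{-2\pi ty^2/v}$ is invariant under
$z\mapsto z+\tau$, so we may suppose that $|y|\le v/2$. Then
$|\psi|\le\sum f(n,r)e^{-\pi v(2n-|r|)}$. This series converges for
$v=\frac12$, because the Fourier series of $\psi$ converges absolutely at
$(i/2,\pm i/4)$. As the $f(n,r)$ are integers, only finitely many non-zero
terms have $2n<|r|$. The other terms do not increase with $v$, and
\eqref{eq:bound} follows.

\smallskip
\emph{Step 2: Hecke sums.} For $m\ge1$ let
$$
H_m(Z)=\frac1m\sum_M\Psi(MZ)\in\cO\,p^m,
$$
the sum being over the cosets $\SL_2(\ZZ)M$ of integral matrices of
determinant $m$. They are represented by the matrices $\sm ab0d$ with $ad=m$
and $0\le b<d$, so there are at most $m^2$ of them. For a non-zero row
$w\in\ZZ^2$, let $H_{m,w}$ be the contribution to $H_m$ of those cosets which
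contain a matrix with bottom row $w$. Right multiplication by
$\gamma\in\SL_2(\ZZ)$ permutes the cosets, whence
\begin{equation}\label{eq:equiv}
H_m(\gamma Z)=H_m(Z),\qquad H_{m,w}(\gamma Z)=H_{m,w\gamma}(Z).
\end{equation}
We have $H_m=\sum_{d\ge1}H_{m,(0,d)}$, where $H_{m,(0,d)}=0$ unless $d\mid m$,
and
$$
H_{ad,(0,d)}=\frac{p^{ad}}{ad}\sum_{b=0}^{d-1}
\psi\Bigl(\frac{a\tau+b}d,az\Bigr)
=\frac1a\sum_{n,r}f(nd,r)(q^n\zeta^rp^d)^a .
$$
Summing over $a$, and then over $d$, we obtain in $\cO[[p]]$
\begin{equation}\label{eq:exp}
P_d=\exp\Bigl(-\sum_mH_{m,(0,d)}\Bigr),\qquad
G=\exp\Bigl(-\sum_mH_m\Bigr).
\end{equation}
Thus every term of the power series $G$ is a polynomial in the $H_m$, and so
is invariant under $\SL_2(\ZZ)$. Moreover, any non-zero row has the form
$w=(0,d)\gamma$ with $d\ge1$. By \eqref{eq:equiv} and \eqref{eq:exp},
$$
P_w:=\exp\Bigl(-\sum_mH_{m,w}\Bigr)=P_d(\gamma Z).
$$
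Since $\gamma$ multiplies $p$ by an element of $\cO$, the function $P_w$ is
holomorphic for all $(\tau,z,p)\in\HH\times\CC\times\CC$.

\smallskip
\emph{Step 3: removing the short rows.} Fix $R>1$. Let $W$ be the finite set
of integral rows of Euclidean length $0<|w|<R$, taken up to sign. In
$\cO[[p]]$ we have
\begin{equation}\label{eq:split}
G=\exp\Bigl(-\sum_mE_m\Bigr)\prod_{w\in W}P_w,\qquad
E_m=H_m-\sum_{w\in W}H_{m,w}\in\cO\,p^m.
\end{equation}
Let $m\ge R^2$. The bottom rows occurring in a coset $\SL_2(\ZZ)M$ are the
rows $xM$ with $x\in\ZZ^2$ primitive. Two of them, $w\ne\pm w'$, satisfy
$|w||w'|\ge|\det(w,w')|\ge m$, so they cannot both belong to $W$. Hence no
coset is subtracted twice, and $E_m$ is the contribution to $H_m$ of the
cosets in which every bottom row has length at least $R$.

Given $Z$, choose in each of these cosets a matrix $M=\sm abcd$ with $M\tau$
in the standard fundamental domain. The quadratic form $|c\tau+d|^2$ in
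$(c,d)$ has determinant $v^2$ and trace $1+|\tau|^2$, so its eigenvalues are
at least $v^2/(1+|\tau|^2)$. Therefore
$$
\frac12\le\im M\tau=\frac{mv}{|c\tau+d|^2}\le\frac{m\,\kappa(\tau)}{R^2},
\qquad\text{where }\kappa(\tau)=\frac{1+|\tau|^2}v.
$$
Applying \eqref{eq:bound} at each point $MZ$ gives
$$
|E_m(Z)|\le m\exp\Bigl(-m\bigl(2\pi t\delta(Z)-C\kappa(\tau)/R^2\bigr)\Bigr).
$$
So $\sum E_m$ converges locally uniformly where
$2\pi t\delta>C\kappa/R^2$, that is, on the domain
$$
|p|<\exp\bigl(-2\pi ty^2/v-C\kappa(\tau)/R^2\bigr).
$$
By \eqref{eq:split}, $G$ is the Taylor series in $p$ of a holomorphic function
of $(\tau,z,p)$ on this domain. It converges there locally uniformly, by
Cauchy's estimates. Any compact subset of $\HH_2$ satisfies
$2\pi t\delta>C\kappa/R^2$ for large $R$, which completes the proof.
\end{proof}

\section{A Jacobi form of weight $0$ for the root system $A_6$}\label{sec:lift}

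From now on $\mathbf a\ne0$ and $t=N(\mathbf a)$.

\begin{proposition}\label{prop:psi}
There is a form $\psi\in J^!_{0,t}$ which lies in
$q^{-1}\ZZ[\zeta^{\pm1}][[q]]$, has non-negative coefficients, and begins with
\begin{equation}\label{eq:psi}
\psi=q^{-1}+6+\sum_{i<j}\bigl(\zeta^{k_{ij}}+\zeta^{-k_{ij}}\bigr)+O(q).
\end{equation}
\end{proposition}

\begin{proof}
In the hyperplane $x_1+\dots+x_7=0$ of $\RR^7$, the integral vectors form the
even lattice $A_6$ of determinant $7$. Its dual $A_6^\vee$ consists of the
vectors with all differences $x_i-x_j$ integral. For $0\ne x\in A_6^\vee$ the
number
$$
7(x,x)=\sum_{i<j}(x_i-x_j)^2
$$
is even by \eqref{eq:N}. It is at least $6$, because at least six of the
differences are non-zero. Thus $L=\sqrt7A_6^\vee$ is an even lattice of
determinant $7^5$. Its dual is $A_6/\sqrt7$, so its level is $7$. Define
$u\in A_6^\vee$ by $u_i-u_j=k_{ij}$ and put $s=\sqrt7u\in L$. Then $(s,s)=2t$.

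We consider the functions
\begin{align*}
g&=\frac{\theta_{L,s}(\tau,z)}{\eta(\tau)^3\eta(7\tau)^3}
=q^{-1}\,\frac{\sum_{x\in A_6^\vee}q^{7(x,x)/2}\zeta^{7(x,u)}}
{\prod_{n\ge1}(1-q^n)^3(1-q^{7n})^3},\\
h&=\frac{\theta_{L^\vee,s}(\tau,z)}{\eta(\tau)^3\eta(\tau/7)^3}
=q^{-1/7}\,\frac{\sum_{x\in A_6}q^{(x,x)/14}\zeta^{(x,u)}}
{\prod_{n\ge1}(1-q^n)^3(1-q^{n/7})^3}.
\end{align*}
In both, the coefficient of each power of $q$ is a Laurent polynomial in
$\zeta$ with non-negative integral coefficients. On the $42$ roots of $A_6$
the form $(x,u)$ takes the values $\pm k_{ij}$, so
$$
g=q^{-1}+3+O(q),\qquad
h=q^{-1/7}+3+\sum_{i<j}\bigl(\zeta^{k_{ij}}+\zeta^{-k_{ij}}\bigr)+O(q^{1/7}).
$$
By (A) and (B), the numerator and the denominator of $g$ have the same weight
and character on $\Gamma_0(7)$. So $g$ is fixed by $\Gamma_0(7)$ under
$|_{0,t}$, and
$$
g|_{0,t}S=\frac{7^{-5/2}}{7^{-3/2}}\,h=\frac h7 .
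$$
Sum the translates of $g$ over the representatives $1$ and $S\sm1j01$,
$0\le j\le6$, of $\Gamma_0(7)\backslash\SL_2(\ZZ)$. The result is
\begin{equation}\label{eq:trace}
\psi(\tau,z)=g(\tau,z)+\frac17\sum_{j=0}^6h(\tau+j,z).
\end{equation}
It satisfies \eqref{eq:mod} by construction, and \eqref{eq:ell} because $g$
and $h$ do. The second summand in \eqref{eq:trace} is just the part of $h$
with integral powers of $q$. All the assertions follow.
\end{proof}

\section{Antisymmetric paramodular forms of weight $3$}\label{sec:proof}

We need two standard facts about $\Gamma_t$. The first is a form of
Gritsenko's lemma on generators (see \cite{G94,GN}). Put
$\iota_2(\gamma)=V_t\iota_1(\gamma)V_t^{-1}$, and let $B\in\Gamma_t$ be the
translation $z\mapsto z+1$.

\begin{lemma}\label{lem:gen}
The group $\Gamma_t$ is generated by $\iota_1(\SL_2(\ZZ))$,
$\iota_2(\SL_2(\ZZ))$ and $B$.
\end{lemma}

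\begin{proof}
Let $(x\,|\,y)=(x_1,x_2\,|\,y_1,y_2)$ denote the column with entries
$x_1,y_1,x_2,ty_2$. The group $\Gamma_t$ preserves the lattice $\Lambda$ of
columns with $x,y\in\ZZ^2$ and the form $\det(x,x')+t\det(y,y')$. The elements
$\iota_1(\gamma),\iota_2(\gamma)\in\Gamma_t$ act as $\gamma$ on $x$ and on $y$
respectively, and
$$
B(x_1,x_2\,|\,y_1,y_2)=(x_1+ty_2,\,x_2\,|\,y_1+x_2,\,y_2).
$$
Put $e_1=(1,0\,|\,0,0)$ and $e_3=(0,1\,|\,0,0)$, and let $M\in\Gamma_t$. Since
$Me_1$ pairs to $1$ with $Me_3\in\Lambda$, we can move it by $\iota_1$ and
$\iota_2$ to $(0,k\,|\,0,l)$ with $\gcd(k,tl)=1$. Then $B$ takes it to
$(tl,k\,|\,k,l)$. Both halves are now primitive, so we can move on to
$(0,1\,|\,0,1)$. The same applies to $e_1$ itself, so we may assume that
$Me_1=e_1$. Using $\iota_2$, we may also assume that $M$ is trivial on
$(\Lambda\cap e_1^\perp)/\ZZ e_1$.

On the group of such $M$, the formula $Me_3=(*,1\,|\,y)$ defines a
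homomorphism $M\mapsto y\in\ZZ^2$ whose kernel lies in $\iota_1(\SL_2(\ZZ))$.
It sends $B$ to $(1,0)$ and $\iota_2(S)B\iota_2(S)^{-1}$ to $(0,1)$. This
proves the lemma.
\end{proof}

For square-free $t$ the second fact is part of \cite[Proposition 3.1]{PSY}.

\begin{lemma}\label{lem:cusp}
Suppose that no square greater than $4$ divides $t$. Then every
$F\in M_k(\Gamma_t)$ of odd weight $k$ is a cusp form.
\end{lemma}

\begin{proof}
Write $F=\sum c(T)e(\tr TZ)$, and put $\widehat U=\diag(U,(U^{\top})^{-1})$
for $U\in\GL_2(\QQ)$. Let $T$ be singular, say $Tx=0$ with $x\in\ZZ^2$
primitive, and let $t'=t/\gcd(t,x_1)$. The number
$\gcd(x_1,t'x_2)=\gcd(x_1,t')$ divides both $t'$ and $t/t'$, so it is $1$ or
$2$. Hence there is $y\in\ZZ^2$ with $x_1y_1+x_2y_2=2$ and $t'\mid y_2$. The
matrix $U=1-xy^{\top}$ has determinant $-1$, and $t$ divides its upper right
entry. So $\widehat U\in\Gamma_t$. Since $U^{\top}TU=T$, we get
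$c(T)=(-1)^kc(T)$, and $c(T)=0$.

By (C), only positive definite $T$ occur in $F$. The same then holds for
$F|_k\widehat U$ for every $U\in\GL_2(\QQ)$, so the Siegel operator
annihilates these functions. Whether it annihilates $F|_kM$ depends only on
the $\Gamma_t$-orbit of the line spanned by the second column of
$M\in\Sp_2(\QQ)$. By $\iota_1$ and $\iota_2$ we can move this column to the
shape $(*,0\,|\,*,0)$, and it is then the second column of some $\widehat U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $\Theta_{\mathbf a}\ne0$. Let $\psi=\sum f(n,r)q^n\zeta^r$
be the form of Proposition \ref{prop:psi}, and let $G=1+O(p)$ be the series
attached to it in \S\ref{sec:conv}. We define
$$
F_{\mathbf a}=\Theta_{\mathbf a}\,p\,G .
$$
By Proposition \ref{prop:conv}, this is a holomorphic function on $\HH_2$ with
leading Fourier--Jacobi coefficient $\Theta_{\mathbf a}$. By (A),
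$\Theta_{\mathbf a}$ transforms under $\SL_2(\ZZ)$ with weight $(21-15)/2=3$,
index $t$ and multiplier $v_\eta^{63-15}=1$. As $G$ is invariant,
$F_{\mathbf a}|_3\iota_1(\gamma)=F_{\mathbf a}$ for all $\gamma\in\SL_2(\ZZ)$.

Put $D(\zeta)=\prod_{i<j}(\zeta^{k_{ij}/2}-\zeta^{-k_{ij}/2})$. It lies in
$\ZZ[\zeta^{\pm1}]$, because $\sum k_{ij}\equiv\sum k_{ij}^2\equiv0\pmod 2$.
Having $21$ factors, it satisfies $D(\zeta^{-1})=-D(\zeta)$. The products for
$\eta$ and $\vartheta$, together with \eqref{eq:psi}, give
$$
\Theta_{\mathbf a}=q^2D(\zeta)\prod_{n\ge1}\prod_{r}(1-q^n\zeta^r)^{f(0,r)}.
$$
Again by \eqref{eq:psi}, the only factor of $G$ with a negative power of $q$
is $1-q^{-1}p$. Consequently
\begin{equation}\label{eq:product}
F_{\mathbf a}=qp\,(q-p)\,D(\zeta)
\prod_{\substack{n,m\ge0\\(n,m)\ne(0,0)}}\ \prod_{r}
(1-q^n\zeta^rp^m)^{f(nm,r)}
\end{equation}
in $\ZZ[\zeta^{\pm1}][[q,p]]$. The coefficient of each power of $p$ involves
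only finitely many of the absolutely convergent products
$\Theta_{\mathbf a},P_1,P_2,\dots$. So the formal expansion of
\eqref{eq:product} is the Fourier series of the periodic holomorphic function
$F_{\mathbf a}$, and it converges absolutely on $\HH_2$.

The right-hand side of \eqref{eq:product} changes sign when $q$ and $p$ are
exchanged, so $F_{\mathbf a}$ is antisymmetric. It also changes sign under
$\zeta\mapsto\zeta^{-1}$, because $f(n,-r)=f(n,r)$ by \eqref{eq:mod} for
$\gamma=-1$. Hence $F_{\mathbf a}|_3V_t=F_{\mathbf a}$. Clearly
$F_{\mathbf a}|_3B=F_{\mathbf a}$ as well, and Lemma \ref{lem:gen} gives
$F_{\mathbf a}\in M_3(\Gamma_t^+)$.

By (C), a monomial $q^n\zeta^rp$ can occur in $F_{\mathbf a}$ only if
$4nt\ge r^2$. So the first Fourier--Jacobi coefficient $\Theta_{\mathbf a}$
belongs to $J_{3,t}$. The last assertion of the theorem follows from
Lemma \ref{lem:cusp}.
\end{proof}

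\begin{remark}
Lemma \ref{lem:cusp} also covers some levels which are not square-free. For
$\mathbf a=(3,1,1,1,1,1)$ we have $N(\mathbf a)=152=8\cdot19$ and
$$
\Theta_{\mathbf a}=\vartheta_1^5\vartheta_2^4\vartheta_3^4\vartheta_4^3
\vartheta_5^2\vartheta_6\vartheta_7\vartheta_8/\eta^{15},\qquad
\vartheta_k=\vartheta(\tau,kz).
$$
By the lemma, $F_{\mathbf a}$ is a cusp form. This answers the second of the
two questions about level $152$ in \cite[\S6.1]{GW}.
\end{remark}

\end{document}
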